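\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newcommand{\supp}{\mathit{support}}
\newcommand{\weight}{\mathit{weight}}
\newcommand{\fhw}{\mathit{fhw}}
\newcommand{\ghw}{\mathit{ghw}}
\newcommand{\np}{\textsf{NP}}
\newcommand{\chk}{\textup{\textsc{Check}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Open Question}

\title{Fractional Covers and Hypertree Widths under\\ Intersection Restrictions: A Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether the generalized hypertree width ($\ghw$) or the fractional hypertree width ($\fhw$) of a hypergraph is at most a constant $k$ is \np-hard. The most general tractable cases known so far restrict the way in which edges intersect. We classify both problems under every hereditary restriction on the intersections of size at least two. Exactly three behaviours occur, and three explicit families of hypergraphs decide between them. In the first case, both problems are polynomial for every $k$. In the second, checking $\ghw$ is polynomial, while checking $\fhw$ is \np-hard for large $k$ but admits an approximation scheme. In the third, both problems are \np-hard for large $k$, with an additive gap of one. The first case properly extends bounded multi-intersection, and it is precisely the case in which fractional edge covers of bounded weight can be chosen with bounded support. The second case shows that the two widths have different limits of tractability.
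\end{abstract}

\section{Introduction}

Hypertree decompositions turn the structure of a conjunctive query or a constraint satisfaction problem into an evaluation algorithm. Given a tree decomposition in which every bag is covered by $k$ edges, or has a fractional edge cover of weight $k$, an instance of size $N$ can be solved in time $N^{k+O(1)}$ \cite{GLS02,GM14}. The least such values of $k$ are the generalized hypertree width $\ghw$ and the fractional hypertree width $\fhw$. We write $\chk(\ghw,k)$ and $\chk(\fhw,k)$ for the problems of deciding whether these widths are at most a fixed number $k$. Both are \np-hard already for $k=2$ \cite{FGP18,GLPR21}; see also \cite{GMS09}.

Polynomial algorithms have been obtained by restricting edge intersections. In a \emph{$(c,d)$-hypergraph}, any $c$ distinct edges have at most $d$ common vertices. For fixed $c$ and $d$ this is called \emph{bounded multi-intersection}, and it includes bounded rank and bounded degree. The problem $\chk(\ghw,k)$ is polynomial on such hypergraphs, even if $d$ grows logarithmically with the input size \cite{FGP18,GLPR21}. Gottlob, Lanzinger, Pichler and Razgon \cite{GLPR23} proved that $\chk(\fhw,k)$ is polynomial for fixed $c$ and $d$. Their key step is that a fractional edge cover of weight at most $k$ can be replaced by one of weight at most $k$ whose support is bounded in terms of $c$, $d$ and $k$. Subsequent work has concentrated on approximation and on fixed-parameter algorithms \cite{KLSSX24,LR24,LRU26}.

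These results give sufficient conditions. They do not say where tractability ends, whether it ends at the same place for both widths, or whether bounded support is necessary. To answer these questions, we first make precise what a restriction on intersections is.

\begin{definition}\label{def:class}
A hypergraph \emph{contains} another one if the latter is obtained from it, up to isomorphism, by deleting edges and vertices. The union of two hypergraphs is a \emph{linear union} if every edge of the first meets every edge of the second in at most one vertex. An \emph{intersection class} is a class of hypergraphs that is closed under
\begin{enumerate}[label=(\roman*),nosep]
\item passing to a contained hypergraph,
\item adding a fresh vertex to one edge, and
\item linear unions.
\end{enumerate}
\end{definition}

Operations (ii) and (iii) neither create nor change an intersection of size at least two. So every hereditary condition on how an edge meets the other edges in two or more vertices defines an intersection class. Three families of hypergraphs govern these classes.

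\begin{definition}\label{def:types}
For $t\ge 2$, consider the following hypergraphs with vertex set $[t]=\{1,\dots,t\}$.
\begin{itemize}[nosep]
\item The \emph{ladder} $L_t$ has the edges $\{1,\dots,i\}$ for $i\in[t]$.
\item The \emph{co-matching} $M_t$ has the edges $[t]\setminus\{i\}$ for $i\in[t]$.
\item The \emph{double ladder} $D_t$ has the edges $\{1,\dots,i\}$ and $\{i+1,\dots,t\}$ for $i\in[t-1]$.
\end{itemize}
An intersection class has
\begin{itemize}[nosep]
\item \emph{type I} if it excludes some ladder and some co-matching;
\item \emph{type II} if it includes all ladders, but excludes some co-matching and some double ladder;
\item \emph{type III} if it includes all co-matchings or all double ladders.
\end{itemize}
\end{definition}

In each family, every member contains the smaller ones. Since $D_{t+1}$ contains $L_t$, every intersection class has exactly one type.

\begin{example}\label{ex:types}
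For $c\ge2$ and $d\ge1$, the $(c,d)$-hypergraphs form an intersection class. It excludes $L_{c+d}$ and $M_{c+d+1}$, so it has type I. Large ladders and co-matchings are also absent from many hypergraphs of unbounded multi-intersection. This is the case, for instance, if the edges are cut out of a point set in $\mathbb{R}^3$ by planes.

Call a hypergraph \emph{nested} if, for every edge $e$, the sets $e\cap f$ with $f\ne e$ and $|e\cap f|\ge2$ form a chain under inclusion. The nested hypergraphs form an intersection class. It includes all ladders and excludes $M_4$ and $D_4$, so it has type II.

The hypergraphs that do not contain $M_4$ form an intersection class, because any two edges of $M_4$ share two vertices and every vertex lies in three edges. This class includes all double ladders, so it has type III. Its members have VC dimension at most $3$, since a shattered set of four vertices yields $M_4$.
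\hfill$\diamond$
\end{example}

Our main result is that the type determines the complexity. Throughout, the constants $k\ge1$ and $\varepsilon>0$ in algorithmic statements are rational.

\begin{theorem}\label{thm:main}
Let $\cC$ be an intersection class, and restrict all inputs to $\cC$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item If $\cC$ has type I, then $\chk(\ghw,k)$ and $\chk(\fhw,k)$ are polynomial for every $k$.
\item If $\cC$ has type II, then $\chk(\ghw,k)$ is polynomial for every $k$, whereas $\chk(\fhw,k)$ is \np-hard for every integer $k\ge56$. For all fixed $k$ and $\varepsilon$, one can in polynomial time either find a decomposition of fractional width at most $k+\varepsilon$ or conclude that $\fhw(H)>k$.
\item If $\cC$ has type III, then for every integer $k\ge229$ it is \np-hard to distinguish $\ghw(H)\le k$ from $\fhw(H)\ge k+1$.
\end{enumerate}
\end{theorem}

As $\fhw\le\ghw$, case (III) rules out exact algorithms for both widths and an approximation scheme for $\fhw$, unless $\textsf{P}=\np$. The theorem and its proof give the following answers to the questions above.

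\begin{itemize}
\item \emph{Bounded support is necessary.} An intersection class has bounded support at every weight if and only if it has type I (Theorem~\ref{thm:support}). Unless $\textsf{P}=\np$, these are therefore exactly the intersection classes on which $\chk(\fhw,k)$ is polynomial for all $k$.
\item \emph{The two widths have different limits.} On nested hypergraphs, checking $\ghw$ is polynomial and checking $\fhw$ is \np-hard. Hardness holds even if any two edges share $O(\log|V|)$ vertices (Theorem~\ref{thm:ladderhard}). So the result of \cite{FGP18,GLPR21} on logarithmic intersections has no fractional analogue, unless $\textsf{P}=\np$.
\item \emph{Bounded VC dimension does not suffice.} By Example~\ref{ex:types}, both problems are hard at VC dimension $3$. Supports are unbounded there as well, which confirms Conjecture~1 of \cite{GLPR23}.
\end{itemize}

Several of our tools come from earlier work. The exclusion of a ladder and a co-matching is known as semi-ladder-freeness. It was used for domination and covering problems in \cite{FPST19,Gui23}, and our Ramsey arguments are in the style of \cite{FPST19}. The refinement procedure in Section~\ref{sec:round} adapts the one of \cite{GLPR23}. Our algorithm uses the description of maximal bags from \cite{FGP18,GLPR21} and a dynamic program in the spirit of the greedy strategies of \cite{GS17}. The idea of carrying a truth assignment along a forced path of bags goes back to \cite{GMS09,FGP18}.

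Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:support} characterizes bounded support. The algorithms are given in Section~\ref{sec:alg} and the reductions in Section~\ref{sec:hard}. Theorem~\ref{thm:main} is the conjunction of Theorems~\ref{thm:alg}, \ref{thm:ladderhard} and~\ref{thm:gaphard}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Hypergraphs and covers}
A hypergraph $H=(V,E)$ is finite and has neither empty edges nor isolated vertices. Deleting a vertex removes it from all edges. After deletions, we discard empty edges, duplicate edges and isolated vertices. A hypergraph is \emph{linear} if any two edges share at most one vertex. An intersection class in which some hypergraph has an edge includes all linear hypergraphs.

For $\gamma\colon E\to\mathbb{R}_{\ge0}$, let $\weight(\gamma)=\sum_e\gamma(e)$ and $\supp(\gamma)=\{e\mid\gamma(e)>0\}$. The weight of a vertex is $\gamma(v)=\sum_{e\ni v}\gamma(e)$, and $B(\gamma)=\{v\mid\gamma(v)\ge1\}$. We call $\gamma$ a \emph{cover} of $U$ if $U\subseteq B(\gamma)$. The least weight of a cover of $U$ is $\rho^*_H(U)$, and the least weight of an integral cover is $\rho_H(U)$. We omit the subscript when it is clear, and we write $\rho^*(H)$ for $\rho^*_H(V)$. A set $U$ is \emph{independent} if no edge contains two of its vertices. In this case $\rho^*(U)=|U|$.

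\paragraph{Decompositions}
A \emph{tree decomposition} of $H$ is a tree with a bag $B_p\subseteq V$ at every node $p$, such that every edge lies in some bag and the nodes whose bags contain a given vertex form a subtree. Its \emph{fractional width} is $\max_p\rho^*(B_p)$, and $\fhw(H)$ is the minimum of this value. Using $\rho$ instead of $\rho^*$ defines $\ghw(H)$. By the Helly property of subtrees, a set of vertices lies in one bag as soon as every two of them share a bag.

\paragraph{Sampling}
The theorem of Vapnik and Chervonenkis \cite{VC71} has the following standard form. Let $\mu$ be a probability distribution on the ground set of a finite set system of VC dimension less than $t$, and let $\delta>0$. Then there is a distribution $\mu'$ with $|\mu'(X)-\mu(X)|\le\delta$ for every set $X$ of the system, whose support lies in that of $\mu$ and has size bounded by a computable function of $t$ and $\delta$. It follows that small supports are easy to obtain if a small loss in weight is allowed.

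\begin{lemma}\label{lem:sample}
There is a computable function $q(t,k,\varepsilon)$ with the following property. If $H$ does not contain $M_t$ and $\gamma$ is a cover of $U$ of weight at most $k$, then $U$ has a cover $\nu$ of weight at most $(1+\varepsilon)k$ with $\supp(\nu)\subseteq\supp(\gamma)$ and $|\supp(\nu)|\le q(t,k,\varepsilon)$.
\end{lemma}

\begin{proof}
Assume $U\neq\emptyset$, and put $w=\weight(\gamma)$ and $\mu=\gamma/w$. The sets $\{e\mid v\in e\}$, $v\in V$, form a system of VC dimension less than $t$, because $t$ shattered edges yield $M_t$. Take $\mu'$ as above for $\delta=\varepsilon/((1+\varepsilon)k)$. Every $v\in U$ has $\mu'(v)\ge 1/w-\delta\ge 1/((1+\varepsilon)w)$. So $\nu=(1+\varepsilon)w\mu'$ is as required.
\end{proof}

\section{Characterizing Bounded Support}\label{sec:support}

\subsection{The main combinatorial result}

Whether the loss in Lemma~\ref{lem:sample} can be avoided depends on the set of values that $\rho^*$ takes. These values may approach a limit from below even on linear hypergraphs. The obstacle to bounded support is an approach from above.

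\begin{theorem}\label{thm:support}
The following statements are equivalent for an intersection class $\cC$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cC$ has type I.
\item For every real $k\ge1$ there is an $s$ such that, for all $H\in\cC$, every vertex set $U$ with $\rho_H^*(U)\le k$ has a cover of weight at most $k$ with support of size at most $s$.
\item The set $\{\rho^*(H)\mid H\in\cC\}$ contains no infinite strictly decreasing sequence.
\end{enumerate}
\end{theorem}

The theorem rests on two lemmas, which we prove in the next two subsections. The first says that, in type I, a cover whose weight is slightly above $k$ can be rounded down to $k$.

\begin{lemma}\label{lem:round}
For every $t$ and every real $k\ge1$ there are $s$ and $\eta>0$ with the following property. If $H$ contains neither $L_t$ nor $M_t$ and $\rho^*_H(U)\le k+\eta$, then $U$ has a cover of weight at most $k$ with support of size at most $s$. For rational $k$, the numbers $s$ and $\eta$ are computable.
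\end{lemma}

The second says that ladders alone produce values that approach an integer from above, at an exponential rate.

\begin{lemma}\label{lem:gamma}
For every $\ell\ge9$ one can construct, in time polynomial in $\ell$, a hypergraph $\Gamma_\ell$ with $\ell+2$ vertices that belongs to every intersection class including all ladders. Its vertices are covered by $8$ edges, and
\[
7+2^{-\ell}\;\le\;\rho^*(\Gamma_\ell)\;\le\;7+5\,(4/5)^{\ell-9}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Assume (a). Lemma~\ref{lem:round} gives (b). It also shows that no value of $\rho^*$ lies in $(k,k+\eta]$. An infinite strictly decreasing sequence of values would converge from above to some $k\ge1$, so (c) follows.

If (a) fails, then $\cC$ includes all ladders or all co-matchings. We have $\rho^*(M_t)=1+1/(t-1)$. Together with Lemma~\ref{lem:gamma}, this gives an integer $c\in\{1,7\}$ and hypergraphs $G\in\cC$ with $\rho^*(G)=c+\delta$ for arbitrarily small $\delta>0$. Hence (c) fails.

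To refute (b), put $N=\lfloor1/\delta\rfloor$. Let $H_N$ be the linear hypergraph of \cite[Example~1]{GLPR23}, which has a long edge $\{y_1,\dots,y_N\}$ and the short edges $\{z,y_i\}$ for $i\in[N]$. Weight $1-1/N$ on the long edge and $1/N$ on every short edge gives a cover of weight $2-1/N\le2-\delta$. So the disjoint union of $G$ and $H_N$, which belongs to $\cC$, has a cover of weight at most $c+2$. Every such cover puts weight less than $2$ on $H_N$. The vertex $z$ requires weight at least $1$ on the short edges, so the long edge has weight less than $1$. Consequently, all $N$ short edges are in the support.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}\label{sec:round}

We cover $U$ by a few \emph{cells} and try to cover each cell using only edges that contain it entirely. If this costs more than $k$, some cell can be split into a bounded number of smaller ones. We first show that splitting cannot go deep.

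\medskip\noindent\textsf{Claim.}
If $A_0\supsetneq A_1\supsetneq\dots\supsetneq A_j$ and $A_i=A_{i-1}\cap e_i$ for edges $e_1,\dots,e_j$, then $j<4^t$.

\smallskip
Choose $v_i\in A_{i-1}\setminus e_i$. Then $e_i$ omits $v_i$ and contains $v_{i'}$ for all $i'>i$. Colour a pair $i<i'$ according to whether $v_i\in e_{i'}$. If $j\ge4^t$, Ramsey's theorem gives $t+1$ indices on which the answer is constant. A positive answer yields $M_{t+1}$ and a negative one yields $L_t$. This proves the claim.

\medskip
For a list $\cA$ of $a$ non-empty vertex sets, let $LP(\cA)$ be the program
\[
\text{minimize }\sum_{e}x_e\qquad\text{subject to }x\ge0\text{ and }\sum_{e\supseteq A}x_e\ge1\text{ for all }A\in\cA .
\]
Its value is $\infty$ if it is infeasible. Every feasible solution is a cover of $\bigcup\cA$. A basic optimal solution has at most $a$ non-zero entries, which solve a non-singular $0/1$ system of order at most $a$. So a finite optimum is a fraction with denominator at most $a!$.

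Choose $1\ge\eta_1\ge\eta_2\ge\dots>0$ such that no fraction with denominator at most $a!$ lies in $(k,k+2\eta_a)$. If $k$ is rational with denominator $b$, take $\eta_a=1/(2b\cdot a!)$. Put
\[
\varepsilon_a=\frac{\eta_a}{k+2\eta_a},\qquad g(a)=q\bigl(t,\lceil(k+1)/\varepsilon_a\rceil,1\bigr).
\]

To define $s$, consider sequences of vectors $(a_0,\dots,a_{4^t-1})$ of non-negative integers that start at $(1,0,\dots,0)$. A \emph{move} decreases some $a_j$ by one and increases $a_{j+1}$ by a positive integer not exceeding $g(a)$, where $a$ is the sum of the entries before the move. Moves decrease the vector lexicographically, so every sequence of moves is finite. Each vector admits finitely many moves. By K\H{o}nig's lemma there are only finitely many sequences, and for rational $k$ they can be enumerated. Let $s$ be the largest sum of entries that occurs, and let $\eta=\eta_s$.

Now let $\gamma$ be a cover of $U\ne\emptyset$ of weight at most $k+\eta$. We maintain a list $\cA$ of cells with union $U$, starting with the single cell $U$ of \emph{level} $0$. The vector that counts the cells of each level will change only by moves, so $a=|\cA|\le s$ at all times.

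If $LP(\cA)$ has value at most $k$, a basic optimal solution is the desired cover. Otherwise its value is at least $k+2\eta_a$. Choose $A\in\cA$ minimizing $\theta=\sum_{e\supseteq A}\gamma(e)$. Either $\theta=0$ or $\gamma/\theta$ is feasible. In both cases,
\[
\theta\le\frac{k+\eta_a}{k+2\eta_a}=1-\varepsilon_a .
\]
So every vertex of $A$ receives weight at least $\varepsilon_a$ from edges that do not contain $A$. Restrict $\gamma$ to these edges, divide by $\varepsilon_a$, and apply Lemma~\ref{lem:sample}. We obtain at most $g(a)$ edges whose union contains $A$, although none of them contains $A$. Replace $A$ by its non-empty intersections with these edges, and give them a level one higher than that of $A$. By the claim, all levels stay below $4^t$. The replacement is therefore a move, and the procedure terminates.\qed

\subsection{Proof of Lemma~\ref{lem:gamma}}

We interleave seven ladders so that weight on one edge forces comparable weight onto a later edge. A little excess weight is needed to end this propagation at the last edge.

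The hypergraph $\Gamma_\ell$ has vertices $v_6,\dots,v_{\ell+7}$ and edges $e_0,\dots,e_\ell$, where
\[
e_j=\{v_i\mid i>j,\ i\equiv j \pmod 7\}\cup\{v_{j-1},v_{j-3}\}
\]
and vertices with an index below $6$ are ignored. The edges $e_0,\dots,e_7$ cover all vertices.

Let $E_a=\{e_j\mid j\equiv a\pmod7\}$. Each of the seven groups $E_a$ is a ladder with up to two fresh vertices added to every edge. Its vertices have indices congruent to $a$, $a-1$ or $a-3$. The six non-zero differences of $\{0,1,3\}$ are distinct modulo $7$, so two different groups have exactly one residue in common. An edge of $E_a$ has at most one vertex in each residue other than $a$. Hence edges from different groups share at most one vertex, and $\Gamma_\ell$ is a linear union of the groups.

For a weight function $\gamma$, write $\gamma_j=\gamma(e_j)$, with $\gamma_j=0$ for $j>\ell$. Let $\gamma(E_a)$ be the total weight of a group, and let $\tau_i=\gamma_i+\gamma_{i+7}+\gamma_{i+14}+\cdots$. Then
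\begin{equation}\label{eq:gamma}
\gamma(v_6)=\gamma_7+\gamma_9,\qquad
\gamma(v_i)=\gamma(E_i)-\tau_i+\gamma_{i+1}+\gamma_{i+3}\quad(i\ge7).
\end{equation}

\emph{Lower bound.} Let $\gamma$ be a cover of weight $7+\delta$. The vertices $v_{\ell+1},\dots,v_{\ell+7}$ force weight at least $1$ on every group. So $\delta\ge0$, and every group has weight at most $1+\delta$. By~\eqref{eq:gamma}, $\gamma_i\le\delta+\gamma_{i+1}+\gamma_{i+3}$ for $7\le i\le\ell$. Downward induction gives $\gamma_i\le(2^{\ell-i+1}-1)\delta$. Thus $1\le\gamma_7+\gamma_9\le2^\ell\delta$.

\emph{Upper bound.} Let $x=4/5$, and note that $1/(1-x^7)<1.3<x+x^3$. Put $\gamma_j=\frac23x^{j-7}$ for $7\le j\le\ell$. Then $\tau_i\le1.3\,\gamma_i<1$ for all $i\ge7$. So we can choose $\gamma_0,\dots,\gamma_6\ge0$ such that every group has weight $1+\gamma_{\ell-2}$. We have $\gamma(v_6)=\frac23(1+x^2)>1$. For $7\le i\le\ell-3$ we have $\gamma_{i+1}+\gamma_{i+3}\ge\tau_i$, and for $i\ge\ell-2$ we have $\tau_i=\gamma_i\le\gamma_{\ell-2}$. By~\eqref{eq:gamma}, all vertices are covered. The weight is $7+7\gamma_{\ell-2}\le7+5x^{\ell-9}$.\qed

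\section{Algorithms for Checking Width}\label{sec:alg}

The algorithmic parts of Theorem~\ref{thm:main} need no closure assumption. They hold in the following form.

\begin{theorem}\label{thm:alg}
Fix $t$, $k$ and $\varepsilon$. On hypergraphs that contain neither $M_t$ nor $D_t$, one can in polynomial time
\begin{enumerate}[label=\textup{(\alph*)}]
\item solve $\chk(\ghw,k)$, and
\item find a decomposition of fractional width at most $k+\varepsilon$ or conclude that $\fhw(H)>k$.
\end{enumerate}
On hypergraphs that contain neither $M_t$ nor $L_t$, one can solve $\chk(\fhw,k)$ in polynomial time.
\end{theorem}

Call a vertex set \emph{$s$-covered} if it equals $B(\gamma)$ for some $\gamma$ with $|\supp(\gamma)|\le s$. There are only polynomially many such sets. The difficulty is that a bag may have to be a proper subset of one of them, obtained by intersecting many of them. We show that boundedly many always suffice.

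\begin{lemma}\label{lem:breadth}
There is a computable function $h(t,s)$ with the following property. If $H$ contains neither $M_t$ nor $D_t$, then every non-empty family of $s$-covered sets has a non-empty subfamily of size at most $h(t,s)$ with the same intersection.
\end{lemma}

\begin{proof}
Let $B(\gamma_1),\dots,B(\gamma_m)$ be a minimal such subfamily, and assume $m\ge2$. For every $i$ there is a vertex $v_i$ that lies in all these sets except $B(\gamma_i)$. List $\supp(\gamma_i)$ as $e_{i,1},\dots,e_{i,s}$, with repetitions if necessary. For $j\ne i$ we have $\gamma_i(v_j)\ge1>\gamma_i(v_i)$, so some $e_{i,a}$ contains $v_j$ but not $v_i$.

For each pair $i<j$, choose $a$ and $b$ such that $e_{i,a}$ contains $v_j$ but not $v_i$, and $e_{j,b}$ contains $v_i$ but not $v_j$. Colour the pair by $a$, $b$ and the truth values of $v_i\in e_{j,a}$ and $v_j\in e_{i,b}$. There are $4s^2$ colours. If $m$ is large enough, Ramsey's theorem gives $t+2$ indices whose pairs all have the same colour. Discard the first and the last, and consider only the vertices with the remaining $t$ indices.

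The edge $e_{i,a}$ omits $v_i$ and contains all later vertices. The edge $e_{i,b}$ omits $v_i$ and contains all earlier vertices. If the first truth value is positive, the edges $e_{i,a}$ form $M_t$. If the second is positive, the edges $e_{i,b}$ do. If both are negative, the two families together form $D_t$. All three cases are excluded, so $m$ is bounded by a Ramsey number.
\end{proof}

\begin{lemma}\label{lem:dp}
Fix $t$ and $s$. Given a hypergraph $H$ that contains neither $M_t$ nor $D_t$, and a non-empty list $\cZ$ of $s$-covered sets, one can in polynomial time find a tree decomposition in which every bag is a subset of a member of $\cZ$, or conclude that none exists.
\end{lemma}

\begin{proof}
Let $h=h(t,s)$. A \emph{candidate} is a subset of a member of $\cZ$ that is a union of at most $s$ sets of the form $e\cap Z_1\cap\dots\cap Z_h$, with $e\in E$ and $Z_1,\dots,Z_h\in\cZ$. In particular, $\emptyset$ is a candidate. All candidates can be listed in polynomial time.

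Suppose that a decomposition with $B_p\subseteq Z_p\in\cZ$ exists. Keep the tree and the sets $Z_p$, and make the bags maximal subject to these conditions. For each edge $e$, fix a node $p_e$ whose bag contains $e$. Then
\[
B_p\cap e=e\cap\bigcap\{Z_u\mid u\text{ lies on the path from }p\text{ to }p_e\}.
\]
Indeed, a vertex on the left occurs in all bags of this path. A vertex on the right can be added to all these bags, so it is there by maximality. Since $B_p$ lies in a union of at most $s$ edges, Lemma~\ref{lem:breadth} shows that every bag is a candidate.

Let $G$ be the graph on $V$ in which two vertices are adjacent if they share an edge of $H$. Write $N(C)$ for the set of neighbours of $C$ outside $C$. A \emph{region} is a component of $G-B$ for a candidate $B$. A region $C$ is \emph{solvable} if there is a candidate $B$ such that $N(C)\subseteq B$, $B\cap C\ne\emptyset$, and all components of $G[C\setminus B]$ are solvable. These components are components of $G-B$, so they are smaller regions. The solvable regions can thus be computed in polynomial time, in order of size. We accept if all components of $G$ are solvable.

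For soundness, we show by induction that, for solvable $C$, the graph $G[C\cup N(C)]$ has a tree decomposition whose bags are subsets of candidates and whose root bag contains $N(C)$. Take $B\cap(C\cup N(C))$ as the root bag. It contains $N(C')$ for every component $C'$ of $G[C\setminus B]$, so the decompositions for these components can be attached to it. Joining the results for the components of $G$ gives a decomposition of $G$, and hence of $H$.

For completeness, take a decomposition whose bags are candidates, and add a root with an empty bag. We show, from the leaves upwards, that every component $C$ of $G-B_p$ that occurs only below $p$ is solvable. As $C$ is connected, it occurs in the subtree of a single child $u$ of $p$. Every vertex of $N(C)$ occurs both in $B_p$ and in this subtree, so $N(C)\subseteq B_u$. The components of $G[C\setminus B_u]$ are therefore components of $G-B_u$ that occur only below $u$, and they are solvable by induction. If $C\cap B_u=\emptyset$, then $C$ is one of them. Otherwise $B_u$ witnesses that $C$ is solvable. At the root, this shows that the algorithm accepts.
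\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For (a), apply Lemma~\ref{lem:dp} to the list of all unions of at most $k$ edges.

For constants $s$ and $k'$, build a list $\cZ(s,k')$ as follows. Every set of at most $s$ edges partitions $V$ into at most $2^s$ parts according to membership. For every union of parts, compute by linear programming a lightest cover $\gamma$ that uses only these edges. If it exists and has weight at most $k'$, list $B(\gamma)$. This takes polynomial time. A set lies in a member of $\cZ(s,k')$ if and only if it has a cover of weight at most $k'$ with support of size at most $s$.

For (b), use $\cZ(q(t,k,\varepsilon/k),k+\varepsilon)$. By Lemma~\ref{lem:sample}, the algorithm of Lemma~\ref{lem:dp} succeeds whenever $\fhw(H)\le k$.

Finally, a hypergraph without $M_t$ and $L_t$ contains neither $M_{t+1}$ nor $D_{t+1}$. Use $\cZ(s,k)$ with $s$ from Lemma~\ref{lem:round}. The algorithm succeeds if and only if $\fhw(H)\le k$.
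\end{proof}

\section{Hardness of Checking Width}\label{sec:hard}

\subsection{From schedules to decompositions}

Both reductions pass through a problem in which the decomposition is a path of prescribed length, and only the intersections of consecutive bags matter.

\begin{definition}
A \emph{scheduling instance} consists of a hypergraph $G$, a set $F$ of pairs of vertices of $G$, and vertex sets $A_0,\dots,A_m$ with $m\ge1$. A \emph{schedule} is a sequence $X_0,\dots,X_m$ of vertex sets such that
\begin{enumerate}[nosep]
\item $A_j\subseteq X_j$ for all $j$,
\item every edge of $G$ and every pair in $F$ lies in some $X_j$, and
\item for every vertex $v$, the set $\{j\mid v\in X_j\}$ is an interval.
\end{enumerate}
The \emph{cuts} of the schedule are the sets $X_{j-1}\cap X_j$ for $j\in[m]$.
\end{definition}

The next lemma enforces this shape without creating any intersection of size two. In particular, if $G$ belongs to an intersection class, then so does the resulting hypergraph.

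\begin{lemma}\label{lem:frame}
Fix integers $r\ge1$ and $K\ge3r+1$. From a scheduling instance one can construct in polynomial time a hypergraph $H$, which is a linear union of $G$ and edges of size two, such that the following holds for every real $x\in[0,r]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that a schedule satisfies $\rho_G(X_j)\le r$ for all $j$. If all its cuts have $\rho^*_G\le x$, then $\fhw(H)\le K+x$. If all its cuts have $\rho_G\le x$, then $\ghw(H)\le K+x$.
\item If $\fhw(H)\le K+x$, then there is a schedule all of whose cuts have $\rho^*_G\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=K-r$, so that $K+r<2w$. Add to $G$ a set of $w$ new disjoint paths, each with vertices numbered $0,\dots,2m$. The \emph{column} $C_i$ consists of the $w$ vertices numbered $i$. For each $j\in[m]$, add a set $W_j$ of $r$ new vertices.

To \emph{tie} two vertices $u$ and $v$ means to add $2w$ new vertices $z$, each with the edges $\{u,z\}$ and $\{z,v\}$. This is the usual way of forcing two vertices into a common bag (cf.~\cite{Bod96}). We obtain $H$ by tying
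\begin{itemize}[nosep]
\item every pair in $F$,
\item every pair of vertices in $C_{i-1}\cup C_i$, for $i\in[2m]$,
\item every vertex of $A_j$ to every vertex of $C_{2j}$, for $0\le j\le m$, and
\item every vertex of $W_j$ to every vertex of $C_{2j-2}\cup C_{2j}$, for $j\in[m]$.
\end{itemize}

(a) Write $Z_j=X_{j-1}\cap X_j$. Form a path of bags that starts with $C_0\cup X_0$ and continues, for $j=1,\dots,m$, with
\[
C_{2j-2}\cup C_{2j-1}\cup W_j\cup Z_j,\qquad C_{2j-1}\cup C_{2j}\cup W_j\cup Z_j,\qquad C_{2j}\cup X_j .
\]
Every tied pair $u,v$ lies in one of these bags. Attach to that bag the leaves $\{u,v,z\}$ for the vertices $z$ of the tie. This is a tree decomposition of $H$. Two consecutive columns are covered by $w$ edges, $W_j$ by $r$ edges, and each leaf by two edges. The bounds follow.

(b) Take a tree decomposition of fractional width at most $K+x<2w$. No bag contains an independent set of size $2w$. If the subtrees of two tied vertices were disjoint, a bag between them would contain all $2w$ vertices of the tie. So tied vertices share a bag, and every set of pairwise tied vertices lies in a bag.

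Let $T_i$ be the subtree of nodes whose bags contain $C_i$. Consecutive subtrees $T_{i-1}$ and $T_i$ meet. If $|i-i'|\ge2$, then $T_i$ and $T_{i'}$ are disjoint, since $C_i\cup C_{i'}$ is independent. Hence, for $j\in[m]$,
\[
T_0\cup\dots\cup T_{2j-2}\qquad\text{and}\qquad T_{2j}\cup\dots\cup T_{2m}
\]
are disjoint subtrees. Let $f_j$ be a tree edge on the shortest path between them. Both are met by $T_{2j-1}$ and by the subtree of every vertex in $W_j$. So the bags at both ends of $f_j$ contain $C_{2j-1}\cup W_j$.

All $f_j$ lie on the path from $T_0$ to $T_{2m}$. They are distinct and occur in the order $f_1,\dots,f_m$, because $T_{2j}$ lies after $f_j$ and before $f_{j+1}$. Deleting them leaves subtrees $S_0,\dots,S_m$, in this order, with $T_{2j}\subseteq S_j$. Let $X_j$ consist of the vertices of $G$ that occur in $S_j$. This is a schedule, since every vertex of $A_j$ occurs in $T_{2j}$.

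A bag at an end of $f_j$ contains $C_{2j-1}\cup W_j\cup Z_j$, where $Z_j$ is the $j$th cut. The set $C_{2j-1}\cup W_j$ is independent of size $K$, and no edge meets both this set and $Z_j$. Moreover, $\rho^*_H(Z_j)=\rho^*_G(Z_j)$, because every new edge has at most one vertex in $G$. Thus $K+\rho^*_G(Z_j)\le K+x$.
\end{proof}

\subsection{Classes that include all ladders}

Here $\fhw$ may have an approximation scheme, so the reduction must work with tiny differences in weight. A linear hypergraph encodes the size of a vertex cover in a weight just below an integer. The hypergraph $\Gamma_\ell$ then shifts the critical weight to a fixed threshold.

\begin{theorem}\label{thm:ladderhard}
Let $\cC$ be an intersection class that includes all ladders, and let $k\ge56$ be an integer. Then $\chk(\fhw,k)$ is \np-hard on $\cC$, even for hypergraphs in which any two edges share $O(\log|V|)$ vertices.
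\end{theorem}

\begin{proof}
We reduce from \textsc{Balanced Complete Bipartite Subgraph}: given a bipartite graph with $n$ vertices on each side and $b\in[n]$, decide whether it contains $K_{b,b}$. This problem is \np-complete \cite[GT24]{GJ79}. The answer is positive if and only if the bipartite complement has a vertex cover with at most $n-b$ vertices on each side.

Replace every vertex of the bipartite complement by three copies. Call the new sides $Y_1$ and $Y_2$ and the new edge set $F$, and put $p=3(n-b)$. For a positive instance, $F$ has a vertex cover with at most $p$ vertices on each side. For a negative instance, every vertex cover of $F$ has at least $p+3$ vertices on some side, because the triples that it contains entirely form a vertex cover of the bipartite complement.

Let $\ell\ge9$ be least with $5(4/5)^{\ell-9}\le1/(3n)$. Compute $\delta=\rho^*(\Gamma_\ell)-7$ by linear programming, and put $N=\lfloor2/\delta\rfloor$. We have $\ell=O(\log n)$, and Lemma~\ref{lem:gamma} gives $6n\le N\le2^{\ell+1}=n^{O(1)}$.

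\emph{The counters.} For $i\in\{1,2\}$, take new sets $P_i$ and $Q_i$ of sizes $N$ and $N-p$, and new vertices $z_i$ and $z_i'$. Let $G_i$ be the linear hypergraph with the long edge $P_i\cup Q_i\cup Y_i$ and the two stars
\[
\{z_i,v\}\quad(v\in P_i),\qquad\qquad\{z_i',v\}\quad(v\in Q_i\cup Y_i).
\]
For $Y\subseteq Y_i$, we claim that
\begin{equation}\label{eq:star}
\rho^*_{G_i}\bigl(\{z_i,z_i'\}\cup P_i\cup Q_i\cup Y\bigr)=3-\frac1M,\qquad\text{where }M=\max(N,\,N-p+|Y|).
\end{equation}
Each star has at most $M$ leaves in this set, and one of them has exactly $M$. For the upper bound, put weight $1-1/M$ on the long edge and $1/M$ on the edge to each such leaf. Then raise the total weight of each star to $1$. For the lower bound, assign the value $1/M$ to the $M$ leaves of a largest star, $1-1/M$ to its centre, and $1$ to the other centre. Every edge contains total value at most $1$, and the values sum to $3-1/M$. Weak duality gives~\eqref{eq:star}.

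\emph{The scheduling instance.} Let $G$ be the disjoint union of $\Gamma_\ell$, $G_1$ and $G_2$. It belongs to $\cC$, and its vertex set $V_G$ is covered by $8+3+3=14$ edges. Take the pairs $F$, and set $m=1$, $A_0=V_G\setminus Y_2$ and $A_1=V_G\setminus Y_1$. Every edge of $G$ lies in $A_0$ or $A_1$. So the cuts of schedules are exactly the sets $(V_G\setminus(Y_1\cup Y_2))\cup Z$, where $Z\subseteq Y_1\cup Y_2$ is a vertex cover of $F$. By~\eqref{eq:star}, such a cut has fractional cover number
\[
13+\delta-\sum_{i=1}^2\frac1{\max(N,\,N-p+|Z\cap Y_i|)} .
\]
For a positive instance, some cut has value $13+\delta-2/N\le13$. For a negative instance, every cut has value at least
\[
13+\delta-\frac1N-\frac1{N+3}\;>\;13+\frac2{N+1}-\frac1N-\frac1{N+3}\;\ge\;13,
\]
where the last step uses $N\ge3$.

Apply Lemma~\ref{lem:frame} with $r=14$, $K=k-13\ge43$ and $x=13$. The resulting hypergraph $H\in\cC$ has $\fhw(H)\le k$ if and only if the instance is positive. Two edges of $H$ share more than one vertex only if both belong to $\Gamma_\ell$, which has $O(\log n)$ vertices.
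\end{proof}

\begin{remark}
Omit $\Gamma_\ell$ from this reduction, and take $N=3n$, $r=6$ and $K=19$. Then $H$ is linear and $\fhw(H)\le25$, while $\fhw(H)\le25-2/N$ holds exactly for the positive instances. So the threshold in case~(I) of Theorem~\ref{thm:main} has to be fixed, and not merely bounded. In particular, the precise computation asked for in \cite[Open Question~1]{GLPR23} is \np-hard on linear hypergraphs.
\end{remark}

\subsection{Classes of type III}

Co-matchings and double ladders share one feature: at most two edges cover everything except an arbitrarily chosen vertex. We use the omitted vertex to record which literal satisfies a clause.

\begin{theorem}\label{thm:gaphard}
Let $\cC$ be an intersection class of type III, and let $k\ge229$ be an integer. For $H\in\cC$, it is \np-hard to distinguish $\ghw(H)\le k$ from $\fhw(H)\ge k+1$.
\end{theorem}

\begin{proof}
We reduce from 3-SAT with exactly three literal occurrences in each of $m$ clauses. Number the occurrences by $O=[3m]$, so that clause $j$ has the occurrences $3j-2$, $3j-1$ and $3j$. For $o\in O$, define
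\[
\bigl(P_0(o),P_1(o)\bigr)=
\begin{cases}
(O\setminus\{o\},\ \emptyset)&\text{if $\cC$ includes all co-matchings,}\\
(\{1,\dots,o-1\},\ \{o+1,\dots,3m\})&\text{otherwise.}
\end{cases}
\]
In both cases, $P_0(o)\cup P_1(o)=O\setminus\{o\}$.

\emph{The hypergraph.} The vertices of $G$ are the pairs $(o,u)$, where $o\in O$ and $u$ is a binary word of length $1$, $2$ or $3$. We call them the \emph{top}, \emph{middle} and \emph{bottom} copies of $o$, respectively. Let $\Lambda(o)$ be the set of the eight bottom copies of $o$. For every $o\in O$, every word $u$ of length $1$ or $2$, and every $\sigma\in\{0,1\}$, there is an edge
\[
e(o,u,\sigma)=\bigl(P_\sigma(o)\times\{u\}\bigr)\cup\{(o,u\sigma)\}.
\]
For fixed $u$, the edges with $P_\sigma(o)\ne\emptyset$ form $M_{3m}$ or $D_{3m}$ with a fresh vertex added to each edge. The remaining edges are singletons. Edges with different words $u$ share at most one vertex. Hence $G\in\cC$. Two properties follow directly from the definition.
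\begin{enumerate}[label=(P\arabic*)]
\item The twelve edges $e(o,\cdot,\cdot)$ cover $\Lambda(o)$, all middle vertices, and all top vertices except $(o,0)$ and $(o,1)$.
\item The fourteen copies of $o$ form an independent set.
\end{enumerate}

\emph{The scheduling instance.} The set $F$ contains all pairs with one vertex in $\Lambda(o)$ and one in $\Lambda(o+1)$, whenever $o$ and $o+1$ belong to the same clause. It also contains the pair $\{(o,0),(o',1)\}$ whenever $o$ and $o'$ are occurrences of complementary literals and $o$ belongs to an earlier clause than $o'$.

Every set $A_j$ contains all middle vertices. In addition, we put $O\times\{0\}$ into $A_0$ and $O\times\{1\}$ into $A_m$. For $j\in[m]$, we put $\Lambda(3j-2)$ into $A_{j-1}$ and $\Lambda(3j)$ into $A_j$. Let $H\in\cC$ be the hypergraph given by Lemma~\ref{lem:frame} for $r=72$ and $K=k-12\ge217$.

\emph{If the formula is satisfiable, then $\ghw(H)\le k$.} Fix a satisfying assignment, and choose a true occurrence $o_j$ in every clause $j$. We describe a schedule by the interval of each vertex.
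\begin{itemize}[nosep]
\item The vertex $(o_j,0)$ gets $[0,j-1]$, and $(o_j,1)$ gets $[j,m]$.
\item All other top vertices and all middle vertices get $[0,m]$.
\item For $o$ in clause $j$, the vertices of $\Lambda(o)$ get $\{j-1\}$ if $o<o_j$, they get $\{j-1,j\}$ if $o=o_j$, and they get $\{j\}$ if $o>o_j$.
\end{itemize}
Then $A_j\subseteq X_j$ for all $j$. The edges with $u=0$ lie in $X_0$, and those with $u=1$ lie in $X_m$. Every other edge consists of middle vertices and one bottom vertex, so it lies in some $X_j$. Within a clause, the intervals of $\Lambda(o)$ and $\Lambda(o+1)$ meet. Two complementary occurrences are never both chosen, so each remaining pair of $F$ has a vertex with interval $[0,m]$. We thus have a schedule.

By (P1), the $j$th cut is covered by the twelve edges of $o_j$. The set $X_j$ is covered by the at most $72$ edges of the occurrences in clauses $j$ and $j+1$, at least one of which exists. Lemma~\ref{lem:frame}(a) gives $\ghw(H)\le K+12=k$.

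\emph{If $\fhw(H)<k+1$, then the formula is satisfiable.} By Lemma~\ref{lem:frame}(b), there is a schedule all of whose cuts have $\rho^*_G<13$. Fix $j\in[m]$. A vertex outside the $j$th cut has its interval either within $[0,j-1]$ or within $[j,m]$, and no pair in $F$ joins vertices of the two kinds.

Suppose that each of $\Lambda(3j-2)$, $\Lambda(3j-1)$ and $\Lambda(3j)$ has a vertex outside the cut. These three vertices form a path in $F$ from $A_{j-1}$ to $A_j$, which is impossible. Hence the cut contains $\Lambda(o_j)$ for some occurrence $o_j$ in clause $j$. It also contains the four middle copies of $o_j$. By (P2), it cannot contain a thirteenth copy of $o_j$.

Since $(o_j,0)\in A_0$ and $(o_j,1)\in A_m$, their intervals lie within $[0,j-1]$ and $[j,m]$, respectively. For $i<j$, the vertices $(o_i,0)$ and $(o_j,1)$ therefore have disjoint intervals. So they do not form a pair in $F$, which means that $o_i$ and $o_j$ are not complementary. Making all chosen literals true satisfies the formula.
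\end{proof}

\section{Conclusion \& Open Questions}\label{sec:conclusion}

\subsection{Conclusion}

Within intersection classes, the hardness of checking width has two sources. The first is combinatorial: co-matchings and double ladders allow a bag to remember unboundedly many choices. It affects both widths and survives a small additive error. The second is numerical: fractional cover numbers may approach the threshold from above. It affects only the exact fractional problem, and ladders of logarithmic size are enough to cause it. When both sources are absent, both problems are polynomial.

\subsection{Small widths}

Our algorithms work for every $k$, although their exponents are very large. Our reductions, in contrast, need $k\ge56$ or $k\ge229$. We have not optimized these constants, and the classification leaves open what happens in types II and III at the small widths that matter most in applications.

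\begin{question}
What is the least integer $k$ for which $\chk(\fhw,k)$ is \np-hard on nested hypergraphs? On which intersection classes is $\chk(\ghw,2)$ polynomial?
\end{question}

\subsection{Approximation in type III}

For fixed $k$, one can in polynomial time find a decomposition of generalized hypertree width at most $3k+1$ whenever $\ghw(H)\le k$ \cite{AGG07,GLS02}. Theorem~\ref{thm:gaphard} does not say how much of this loss is necessary on a particular class.

\begin{question}
How does the best approximation ratio for $\ghw$ and $\fhw$, for large fixed $k$, depend on the intersection class of type III?
\end{question}

\end{document}
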